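\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\conf}[1]{\textbf{(C#1)}}

\title{Disjoint long cycles in graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the following common extension of the theorems of Dirac and of Corr\'adi and Hajnal for graphs of sufficiently large minimum degree: Every $2$-connected graph with at least $\sum\ell_i$ vertices and minimum degree at least $\sum\lceil\ell_i/2\rceil$ contains disjoint cycles of lengths at least $\ell_1,\ldots,\ell_k$. The only exceptions are the sequences $(4,\ldots,4)$ and $(2d,2d)$, for which the degree bound must be raised by one. All these degree bounds are best possible, and no upper bound on the order of the graph is assumed.

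As a consequence, Wang's conjecture that minimum degree $dk$ forces $k$ disjoint cycles of length at least $2d$, outside an explicit range of orders, holds for all but finitely many pairs $(d,k)$.
\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 05C35 (primary), 05C38, 05C70 (secondary).\\
{\bf Keywords:} disjoint cycles; minimum degree; Corr\'adi--Hajnal theorem; El-Zahar's conjecture; graph minors; regularity lemma.

\section{Introduction}\label{sec:intro}

Corr\'adi and Hajnal~\cite{CH} proved that a graph with at least $3k$ vertices and minimum degree at least $2k$ contains $k$ disjoint cycles. Dirac~\cite{Dir} proved that a $2$-connected graph with at least $\ell$ vertices and minimum degree at least $\ell/2$ contains a cycle of length at least $\ell$. In this paper we ask for cycles that are both many and long. Wang made the following conjecture.

\begin{conjecture}[Wang 2012~\cite{Wan12}]\label{conj:Wang}
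Let $d,k\ge3$, and let $G$ be a graph with $n\ge 2dk$ vertices and minimum degree at least $dk$. Then $G$ contains $k$ disjoint cycles of length at least $2d$, unless $k$ is odd and $2dk+1\le n\le 2dk+2d-2$.
\end{conjecture}

Our main result allows arbitrary lengths.

\begin{theorem}[Main result]\label{thm:main}
There is a constant $\delta_0$ with the following property. Let $\ell_1\ge\cdots\ge\ell_k\ge3$, and let $G$ be a $2$-connected graph with at least $\sum_i\ell_i$ vertices and minimum degree
\[
\delta\ge\max\Big\{\delta_0,\ \sum_{i=1}^k\lceil\ell_i/2\rceil\Big\}.
\]
Then $G$ contains disjoint cycles of lengths at least $\ell_1,\ldots,\ell_k$, unless
\begin{enumerate}[(a)]
\item $\ell_1=\cdots=\ell_k=4$, $\delta=2k$, and $G-A$ is $1$-regular for some set $A$ of $\delta-1$ vertices, or
\item $k=2$ and $\ell_1=\ell_2=\delta$.
\end{enumerate}
\end{theorem}

For equal lengths the connectivity assumption can be removed.

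\begin{corollary}\label{cor:Wang}
Let $k\ge3$ and $\ell\ge3$, with $\ell\ne4$ and $D=k\lceil\ell/2\rceil$ sufficiently large. Every graph with $n\ge k\ell$ vertices and minimum degree at least $D$ contains $k$ disjoint cycles of length at least $\ell$, unless $k$ is odd and $2D+1\le n\le(k+1)\ell-2$.
\end{corollary}

Taking $\ell=2d$ proves Conjecture~\ref{conj:Wang} whenever $dk$ exceeds an absolute constant. Our method does not decide the finitely many remaining pairs $(d,k)$.

Both results are sharp. In a complete bipartite graph, a cycle of length at least $\ell_i$ uses at least $\lceil\ell_i/2\rceil$ vertices of the smaller class, so the degree bound cannot be lowered. In~(a), each cycle of length at least $4$ uses two vertices of $A$, so there are no $k$ disjoint ones. For~(b), join a triangle completely to three or more disjoint copies of $K_{\delta-2}$. Every cycle of length at least $\delta$ then uses two vertices of the triangle. Both~(a) and~(b) force $\delta=\sum\lceil\ell_i/2\rceil$, so they disappear when the degree bound is raised by one. Finally, each order excluded in Corollary~\ref{cor:Wang} is realized by a counterexample: take two cliques sharing at most one vertex, each of order between $D+1$ and $(k+1)\ell/2-1$.

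The closest earlier results are due to Wang, who treated $k$ cycles of length at least four~\cite{Wan12} and two cycles with a common lower bound on their lengths~\cite{Wan13}. The spanning case of our problem is El-Zahar's conjecture~\cite{ElZ}, which Abbasi~\cite{Abb} proved for large graphs. We use his theorem when $G$ has at most $2\delta$ vertices, so our contribution concerns all larger orders. Harvey and Wood~\cite{HW} and Cs\'oka, Lo, Norin, Wu and Yepremyan~\cite{CLNWY} studied the corresponding question for average degree, where the threshold is about twice as large. Further results are collected in the survey~\cite{CY}.

The graph in Theorem~\ref{thm:main} may be very sparse, so the regularity lemma cannot be applied to it directly. Passing from a sparse graph to a small dense one is a known approach to extremal problems for minors~\cite{HNW,NPS}. Here it is not enough to preserve the average degree. We find a subgraph of order $O(\delta)$ in which almost every vertex still has degree almost $\delta$. In that subgraph we locate one of four \emph{configurations}. In each configuration we then return to $G$ and use its exact minimum degree and its $2$-connectivity to build the cycles.

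Section~\ref{sec:tools} lists the results that we quote. Section~\ref{sec:setting} fixes a setting and contains the basic embedding lemmas. The configurations are defined in Section~\ref{sec:conf}, where we also deduce Theorem~\ref{thm:main} from two lemmas. These lemmas are proved in Sections~\ref{sec:find} and~\ref{sec:embed}. Corollary~\ref{cor:Wang} is proved in Section~\ref{sec:cor}.

\section{Notation and quoted results}\label{sec:tools}

\subsection{Notation}
Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We write $\delta(G)$ for the minimum degree. A vertex is not counted among its own non-neighbours. An \emph{$X$--$Y$ path} has one end in $X$, one end in $Y$, and no other vertex in $X\cup Y$. An \emph{end-block} is a block containing at most one cut-vertex, and its \emph{interior} is its vertex set without that cut-vertex. We write $a\gg b$ when $b$ is sufficiently small in terms of $a$ and the constants chosen before it. Roundings that do not matter are ignored.

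\subsection{Long cycles}
Stiebitz~\cite{Sti} proved that a graph of minimum degree at least $s+t+1$ has a vertex partition into graphs of minimum degrees at least $s$ and $t$. A graph of minimum degree at least $m-1\ge2$ has a cycle of length at least $m$. Induction gives the following.

\begin{fact}\label{fact:Sti}
If $m_1,\ldots,m_r\ge3$ and $\delta(G)\ge\sum m_i-1$, then $G$ contains disjoint cycles of lengths at least $m_1,\ldots,m_r$.
\end{fact}

The next form of Dirac's theorem is a special case of a theorem of Fan.

\begin{theorem}[\cite{Dir,Fan}]\label{thm:Fan}
If all but at most one of the vertices of a $2$-connected $n$-vertex graph have degree at least $t$, then the graph has a cycle of length at least $\min\{n,2t\}$.
\end{theorem}

\begin{theorem}[\cite{Abb}]\label{thm:Abb}
Let $n=m_1+\cdots+m_r$ be sufficiently large, where all $m_i\ge3$. Every $n$-vertex graph of minimum degree at least $\sum\lceil m_i/2\rceil$ contains disjoint cycles of lengths $m_1,\ldots,m_r$.
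\end{theorem}

\subsection{Sparse graphs}
By Birmel\'e, Bondy and Reed~\cite{BBR}, a graph without $r$ disjoint cycles of length at least $\ell$ has $O(r^2\ell)$ vertices meeting all such cycles. By Birmel\'e~\cite{Bir}, a graph with no such cycle has tree-width less than $\ell$. We use these results in combination.

\begin{theorem}[\cite{Bir,BBR}]\label{thm:tw}
For each $r$ there is a number $K_r$ such that, for all $\ell\ge3$, a graph without $r$ disjoint cycles of length at least $\ell$ has a tree-decomposition with bags of size at most $K_r\ell$.
\end{theorem}

We need the density increment theorem of Norin, Postle and Song only in its qualitative form.

\begin{theorem}[\cite{NPS}]\label{thm:NPS}
For all $a,b>0$ there is an integer $K$ such that, for all large $D$, a graph of average degree at least $aD$ has a minor of average degree at least $bD$, or a subgraph with at most $KD$ vertices and minimum degree at least $D/K$.
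\end{theorem}

\subsection{Dense graphs}
An $n$-vertex graph of minimum degree almost $n/2$ is a robust expander or is close to one of two extremal graphs~\cite[Section~1.3]{CKLOT}. Knox and Treglown~\cite{KT} showed that robust expanders of linear minimum degree contain all spanning bipartite graphs of bounded degree and sublinear bandwidth. Unions of even cycles have bandwidth two, so we obtain the following.

\begin{theorem}[\cite{CKLOT,KT}]\label{thm:KT}
For each $\beta>0$ there is $\xi>0$ such that every sufficiently large $n$-vertex graph $G$ with $\delta(G)\ge(\frac12-\xi)n$ has one of the following properties.
\begin{enumerate}[(i)]
\item $G$ contains every disjoint union of even cycles with at most $n$ vertices.
\item There is a set $A$ of size $\lfloor n/2\rfloor$ with $e(A)\le\beta n^2$ or $e(A,V(G)\sm A)\le\beta n^2$.
\end{enumerate}
\end{theorem}

We use the degree form of the regularity lemma~\cite{KS}. Given $\rho,\eps'>0$, every large $N$-vertex graph has a partition into an exceptional set of size at most $\eps'N$ and a bounded number of clusters of a common size $m\le\eps'N$. After deleting at most $(\rho+\eps')N$ edges at each vertex, the clusters are independent, and each pair of clusters is empty or $\eps'$-regular of density at least $\rho$. The non-empty pairs are the edges of the \emph{reduced graph}.

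We also use the blow-up lemma~\cite{KSS}. It embeds any bipartite graph of maximum degree two into a sufficiently regular, sufficiently large super-regular pair whose sides can accommodate the colour classes. Boundedly many vertices may be restricted to given subsets of linear size.

\section{The setting, near-cliques, and regions}\label{sec:setting}

The following assumptions apply to all lemmas in Sections~\ref{sec:setting}--\ref{sec:embed}.

\begin{setting}\label{setting}
The constants satisfy
\[
1\gg\alpha\gg\xi\gg\eta\gg\eps\gg\frac1C\gg\frac1D>0 .
\]
We have $k\ge2$ and $\ell_1\ge\cdots\ge\ell_k\ge3$. With $d_i=\lceil\ell_i/2\rceil$, we have $\sum d_i=D$ and $\ell_2\le D-1$. The graph $G$ is $2$-connected, has $n>2D$ vertices and minimum degree $D$, and is not as in Theorem~\ref{thm:main}(a).

A \emph{solution} is a family of disjoint cycles of lengths at least $\ell_1,\ldots,\ell_k$. We call $2d_i$ the \emph{size} of the $i$th cycle.
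\end{setting}

\subsection{Embedding in almost complete graphs}
The first lemma is the switching argument of Sauer and Spencer~\cite{SS}, with some vertices held fixed.

\begin{lemma}\label{lem:switch}
Let $H$ have maximum degree at most two, let $U\subseteq V(H)$, and let $\phi:V(H)\to V\subseteq V(G)$ be a bijection that embeds $H[U]$. Call a vertex of $V$ \emph{exposed} unless it is the image of a vertex of $U$ whose neighbours all lie in $U$. Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item Each exposed vertex has at most $r$ non-neighbours in $V$, and $|V|-|U|>4r+3$.
\item The set $V$ is split into two parts, and each edge of $H$ outside $H[U]$ is mapped to a pair meeting both parts. Each exposed vertex has at most $r$ non-neighbours in the other part, and each part has more than $4r+3$ vertices outside $\phi(U)$.
\end{enumerate}
Then some embedding of $H$ in $G[V]$ agrees with $\phi$ on $U$.
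\end{lemma}

\begin{proof}
Suppose that an edge at some vertex $v\notin U$ is mapped to a non-edge. Consider the vertices $w\notin U$, where in case~(ii) we require $\phi(w)$ to lie in the same part as $\phi(v)$. Exclude $v$ and its neighbours. Exclude the at most $2r$ vertices whose image is non-adjacent to the image of a neighbour of $v$. Exclude also the at most $2r$ vertices that have a neighbour whose image is non-adjacent to $\phi(v)$.

Some $w$ remains. After exchanging the images of $v$ and $w$, all edges at these two vertices are mapped to edges, and no other edge is affected. Repeating this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:clique}
Let $X,J\subseteq V(G)$ be disjoint, with $|X|\ge D/10$ and $|J|\le\alpha D$. Suppose that each vertex of $X$ has at most $|X|/20$ non-neighbours in $X$, and each vertex of $J$ has at least $D/1000$ neighbours in $X$.

Then $G[X\cup J]$ contains every triangle-free graph $H$ with maximum degree at most two and at most $|X\cup J|$ vertices. Moreover, two vertices of $H$ may be given distinct prescribed images in $X$, provided that these images are adjacent if the two vertices are.
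\end{lemma}

\begin{proof}
Add isolated vertices until $H$ has $|X\cup J|$ vertices. Choose $|J|$ vertices of $H$ at distance at least four from each other and from the prescribed vertices. Map them to $J$, and map their neighbours greedily into $X$. All exposed vertices now lie in $X$, so Lemma~\ref{lem:switch}(i) applies with $r=|X|/20+\alpha D$.
\end{proof}

\begin{definition}[\bf near-clique]
A set $X\subseteq V(G)$ is a \emph{near-clique} if $|X|\ge(1-\alpha)D$ and each of its vertices has at most $\alpha D$ non-neighbours in $X$.
\end{definition}

Note that an induced path contains at most $\alpha D+3$ vertices of a near-clique.

\subsection{Regions}
A region is a set that can hold whole cycles together with one part of a further cycle.

\begin{definition}[\bf $h$-region]
Let $h\ge2$ be an integer. A set $X\subseteq V(G)$ with $|X|\ge2$ is an \emph{$h$-region} if the following holds. Whenever $x,y\in X$ are distinct, $m\ge2$, and $m_1,\ldots,m_r\ge4$ are even with $m+\sum m_i\le h$, the graph $G[X]$ contains an $x$--$y$ path with at least $m$ vertices and cycles of lengths at least $m_1,\ldots,m_r$, all disjoint. We allow $r=0$.
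\end{definition}

By Lemma~\ref{lem:clique}, each subset $X$ of a near-clique with $|X|\ge D/10$ is an $(|X|-1)$-region. (For $m=2$, embed a path with three vertices.)

\begin{lemma}\label{lem:two}
Let $X_1$ and $X_2$ be disjoint, with $X_j$ an $h_j$-region, and let $P,Q$ be disjoint $X_1$--$X_2$ paths. If $m_1,\ldots,m_r\ge4$ are even and $\sum m_i\le h_1+h_2-4$, then $G[X_1]\cup G[X_2]\cup P\cup Q$ contains disjoint cycles of lengths at least $m_1,\ldots,m_r$.
\end{lemma}

\begin{proof}
Put $t_i=m_1+\cdots+m_i$. If $t_r\le h_1-2$, use $X_1$ alone. Otherwise let $i$ be least with $t_i>h_1-2$. Place the first $i-1$ cycles in $X_1$, along with a path on at least $h_1-t_{i-1}\ge2$ vertices joining the ends of $P$ and $Q$. Place the last $r-i$ cycles in $X_2$, along with such a path on at least $h_2-(t_r-t_i)\ge2$ vertices. The four paths form a cycle of length at least $h_1+h_2-t_r+m_i\ge m_i$.
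\end{proof}

Since $G$ is $2$-connected, such paths $P$ and $Q$ always exist.

\section{Four configurations}\label{sec:conf}

\subsection{Definitions}
In the first configuration there is room for a solution with no further work. Each of the other three resembles one of the examples in Section~\ref{sec:intro}.

\begin{definition}[\bf Configuration \conf1]
The graph $G$ contains a $(2D+2)$-region, or an $h_1$-region and an $h_2$-region that are disjoint and satisfy $h_1+h_2\ge2D+4$.
\end{definition}

\begin{definition}[\bf Configuration \conf2]
There are disjoint sets $S$ and $T$ of size $\lceil(1-\alpha)D\rceil$ such that each vertex of either set has at most $\alpha D$ non-neighbours in the other.
\end{definition}

\begin{definition}[\bf Configuration \conf3]
There are two disjoint near-cliques, each of size at most $(1+\alpha)D$, that cover all but at most $\alpha D$ vertices of $G$. Each vertex of either near-clique has at most $\alpha D$ neighbours in the other.
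\end{definition}

\begin{definition}[\bf Configuration \conf4]
There are three disjoint near-cliques such that each vertex of any one of them has at most $\alpha D$ neighbours in the other two.
\end{definition}

\subsection{The two main lemmas}

\begin{lemma}\label{lem:find}
The graph $G$ contains a solution or is in one of the configurations \conf1--\conf4.
\end{lemma}

\begin{lemma}\label{lem:embed}
In each of the configurations \conf1--\conf4, the graph $G$ contains a solution.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=1$ use Theorem~\ref{thm:Fan}. Let $k\ge2$, and let $n$ be the order of $G$.

Suppose that $n\le2\delta$. While $\sum\ell_i<n$ and some length is odd, increase that length by one. If the sum is still less than $n$, add the difference to $\ell_1$. The value of $\sum\lceil\ell_i/2\rceil$ is now either unchanged or equal to $\lceil n/2\rceil\le\delta$. Hence Theorem~\ref{thm:Abb} applies.

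Suppose that $n>2\delta$ and that neither~(a) nor~(b) holds. Increase $\ell_1$ by a non-negative even number so that $\sum\lceil\ell_i/2\rceil=\delta$. We have $\ell_2\le\delta-1$, since $\ell_2\ge\delta$ would force~(b) for the original lengths. We are therefore in Setting~\ref{setting} with $D=\delta$, and Lemmas~\ref{lem:find} and~\ref{lem:embed} finish the proof.
\end{proof}

\section{Locating a configuration}\label{sec:find}

We prove Lemma~\ref{lem:find} using two auxiliary lemmas. The first reduces the problem to a dense subgraph. The second turns matchings in the reduced graph of that subgraph into regions.

\subsection{A small subgraph with almost full degrees}

\begin{lemma}\label{lem:small}
Suppose that $n>(2+\xi)D$ and that $G$ contains no solution. Then $G$ has an induced subgraph $G'$ of order $N$, where $(2+\xi)D<N\le CD$, in which all but at most $\eps N$ vertices have degree at least $(1-\eps)D$.
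\end{lemma}

\begin{proof}
If $n\le CD$, take $G'=G$. So assume that $n>CD$.

A minor of average degree at least $4D$ would have a subgraph of minimum degree at least $2D$. It would thus contain the required cycles by Fact~\ref{fact:Sti}, and these would lift to a solution in $G$. So there is no such minor.

Apply Theorem~\ref{thm:NPS} with $a=\eps/2$ and $b=4$ to obtain $K$, and put $M=8K+1$. Take a maximal family of disjoint subgraphs of $G$, each with at most $KD$ vertices and minimum degree at least $D/K$.

\medskip\noindent\textbf{Case A:} the family has fewer than $M$ members.\\
Let $U$ be the union of their vertex sets. By Theorem~\ref{thm:NPS}, the graph $G-U$ has average degree less than $\eps D/2$. So at least half of its vertices have at least $(1-\eps)D$ neighbours in $U$. Let $G'$ be induced by $U$ and $MKD/\eps$ such vertices.

\medskip\noindent\textbf{Case B:} the family has at least $M$ members.\\
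Fix $M$ of them, and let $U$ be the union of their vertex sets. Suppose first that $G$ has $16K^3M$ disjoint cycles of length at least $2D$. By averaging, some $8K$ of these cycles together contain at most $D/(2K)$ vertices of $U$. There are at most $8K$ lengths $\ell_i$ exceeding $D/(4K)$, and we use these cycles for them.

After deleting the $8K$ cycles, each of our $M$ subgraphs still has minimum degree at least $D/(2K)$. The remaining lengths can be divided greedily into at most $M$ groups, each of total at most $D/(2K)$. Fact~\ref{fact:Sti} now gives a solution, a contradiction.

By Theorem~\ref{thm:tw}, the graph $G$ therefore has a tree-decomposition with bags $B_t$ of size at most $K'D$, where $K'\ge1$ depends only on $\eps$. Root it, and put $L=K'D/\eps$. For a node $t$, let $V_t$ be the union of the bags at and below $t$. Choose a lowest node $t$ with $|V_t\sm B_t|\ge L$.

The sets $V_s\sm B_t$, where $s$ is a child of $t$, partition $V_t\sm B_t$. Each has size less than $2L$, and all its outside neighbours lie in $B_t$. Some union $W$ of these sets satisfies $L\le|W|\le3L$. Then $G'=G[W\cup B_t]$ is as required.
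\end{proof}

\subsection{Connected matchings}
Apply the regularity lemma to the graph $G'$ from Lemma~\ref{lem:small}, with $\rho=\eps/(3C)$ and $\eps'\ll\rho$. At most $\eps D$ edges are deleted at each vertex. The exceptional set and the clusters have size at most $\eps D$. Let $m$ be the cluster size.

For a component $\mathcal Q$ of the reduced graph, let $w(\mathcal Q)$ be the number of vertices in its clusters. Let $\mu(\mathcal Q)$ be the number of vertices in the clusters covered by a maximum matching of $\mathcal Q$. The next lemma is an instance of \L uczak's connected matching method~\cite{Luc}.

\begin{lemma}\label{lem:match}
If $\mu(\mathcal Q)\ge D/2$, then the union of the clusters of $\mathcal Q$ contains a $(\mu(\mathcal Q)-\eps D)$-region.
\end{lemma}

\begin{proof}
Fix a maximum matching of $\mathcal Q$. Assign to each cluster an adjacent cluster, choosing its partner in the matching if it has one. In each cluster keep $(1-\eps')m$ vertices that have at least $(\rho-\eps')m$ neighbours in the assigned cluster. Let $X$ be the set of vertices kept. The pairs of the matching are now super-regular.

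Any two vertices of $X$ can be joined in $G[X]$ by a path of bounded length that avoids any given bounded set of other vertices. Indeed, each has at least $\rho m/2$ neighbours in the kept part of its assigned cluster, and we can follow a walk in $\mathcal Q$ between those two clusters through typical vertices.

Now take a path with prescribed ends $x,y$ and even cycles, of total order at most $\mu(\mathcal Q)-\eps D$. Go through them in order, allotting $2(1-2\eps')m$ of their vertices to each pair of the matching. There is enough room, since $2\eps'N\le\eps D$.

The path and boundedly many of the cycles are thereby divided into boundedly many segments. Every other cycle is allotted to a single pair. Round the order of each segment up to an even number that is at least four, and choose its two ends on opposite sides of its pair. Join these ends to each other and to $x,y$, as required, by disjoint paths of bounded length.

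So far only boundedly many vertices have been used. The blow-up lemma, applied in each pair, embeds the undivided cycles and the interiors of the segments. We restrict the first and last vertex of each interior to the neighbourhood of the corresponding end.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:find}}
Assume that $G$ contains no solution. We shall twice use the following observation. If two disjoint sets of size at least $(1-\alpha/2)D$ have at most $\alpha^2D^2/2$ non-edges between them, then \conf2 occurs. To see this, discard the vertices with more than $\alpha D$ non-neighbours on the other side.

\medskip\noindent\textbf{Case A:} $n\le(2+\xi)D$.\\
Apply Theorem~\ref{thm:KT} with $\beta=\alpha^2/100$. Outcome~(i) would give a solution, so we obtain a set $A$.

If $e(A)\le\beta n^2$, then the number of non-edges between $A$ and its complement is at most
\[
|A|(n-|A|-D)+2\beta n^2\le10\beta D^2,
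\]
and \conf2 occurs. If $e(A,V(G)\sm A)\le\beta n^2$, then at most $\alpha D/4$ vertices have more than $\alpha D/2$ neighbours on the other side. Discarding them gives \conf3.

\medskip\noindent\textbf{Case B:} $n>(2+\xi)D$.\\
Take $G'$ and its reduced graph as above. Call a vertex \emph{full} if its degree in $G'$ is at least $(1-\eps)D$. Call a component $\mathcal Q$ \emph{good} if at most $\sqrt\eps\,w(\mathcal Q)$ of the vertices in its clusters are not full. Each good component has $w(\mathcal Q)\ge(1-2\eps)D$, and
\begin{equation}\label{eq:good}
\sum_{\mathcal Q\text{ good}}w(\mathcal Q)\ge(1-2\sqrt\eps)N\ge(2+\xi/2)D .
\end{equation}
Assume that neither \conf1 nor \conf2 occurs. By Lemma~\ref{lem:match}, every component satisfies $\mu(\mathcal Q)\le(2+\eta)D$. We claim that
\begin{equation}\label{eq:def}
w(\mathcal Q)-\mu(\mathcal Q)<\eta D\qquad\text{for each good component }\mathcal Q .
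\end{equation}

Suppose that $g:=w(\mathcal Q)-\mu(\mathcal Q)\ge\eta D$. Then the clusters of $\mathcal Q$ contain at most $\sqrt\eps(g+3D)\le g/4$ vertices that are not full. By the Tutte--Berge formula there is a set $\mathcal S$ of clusters such that $\mathcal Q-\mathcal S$ has $|\mathcal S|+g/m$ odd components and
\begin{equation}\label{eq:TB}
\mu(\mathcal Q)=2m|\mathcal S|+\sum_{\mathcal K}2m\lfloor|\mathcal K|/2\rfloor,
\end{equation}
where $\mathcal K$ runs over the components of $\mathcal Q-\mathcal S$.

By~\eqref{eq:TB}, at most $6/\sqrt\eps$ of these components contain more than $\sqrt\eps D$ vertices of $G'$. At most $g/(4m)$ of them contain no full vertex. Since $g/m\ge\eta/\eps$, some component is of neither kind. The degree of a full vertex in it shows that $m|\mathcal S|\ge(1-2\sqrt\eps)D$.

Now~\eqref{eq:TB} gives $m|\mathcal S|\le(1+\eta/2)D$, and shows that at most $\eta D/m$ components have more than one cluster. So the components consisting of one cluster contain at least
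\[
m|\mathcal S|+g-\eta D-g/4\ge(1-\eta)D
\]
full vertices. Each of these has at most $\eta D$ non-neighbours in $\bigcup\mathcal S$. Taking $(1-\eta)D$ of them, we obtain \conf2 by our observation. This contradiction proves~\eqref{eq:def}.

Every good component thus has $w(\mathcal Q)\le(2+2\eta)D$, and by~\eqref{eq:good} there are at least two. By Lemma~\ref{lem:match},~\eqref{eq:def} and the absence of \conf1, any two of them contain at most $(2+3\eta)D$ vertices in total. Hence there are at least three, and each has $w(\mathcal Q)\le(1+4\eta)D$.

The full vertices of each good component now form a near-clique. Each of them has at most $\eps D$ neighbours in other components, because $G'$ is induced. Thus \conf4 occurs.\qed

\section{Building the cycles}\label{sec:embed}

In this section we prove Lemma~\ref{lem:embed}. Configuration \conf1 is covered by the definition of a region and by Lemma~\ref{lem:two}. We treat the other three in turn.

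\subsection{Configuration \conf2}
By Lemma~\ref{lem:switch}(ii), the set $S\cup T$ is a $(2-3\alpha)D$-region. We first show that a subgraph of large degree elsewhere makes up the shortfall.

\begin{lemma}\label{lem:gain}
In Configuration \conf2, suppose that a non-empty set $R$ disjoint from $S\cup T$ satisfies $\delta(G[R])\ge0.7D$. Then $G$ contains a solution.
\end{lemma}

\begin{proof}
Suppose that the sizes not exceeding $0.3D$ have total at least $0.01D$. Then some of them have total between $0.01D$ and $0.31D$. Place these cycles in $R$ by Fact~\ref{fact:Sti}, and the others in the region $S\cup T$.

Otherwise $2d_1>0.3D$. Take a cycle of length at least $0.7D$ in $G[R]$, and two disjoint paths from it to $S\cup T$. Using the longer arc of the cycle, we get a path between two vertices $x,y\in S\cup T$ with at least $0.35D$ inner vertices, all outside $S\cup T$. Close it by an $x$--$y$ path on at least $2d_1-0.2D$ vertices in the region, and place all the other cycles in the region too.
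\end{proof}

\begin{lemma}\label{lem:C2}
In Configuration \conf2, the graph $G$ contains a solution.
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices outside $S$ with at least $D/10$ neighbours in $S$. Let $A$ be the set of vertices outside $B$ with at least $D/10$ neighbours in $T$. Then $S\subseteq A$ and $T\subseteq B$, and each vertex outside $A\cup B$ has fewer than $D/10$ neighbours in each of $S$ and $T$. We use only these degree properties, which are symmetric, so we may assume that $|A|\le|B|$.

If $|A|\ge D$, shrink $A$ to size $D$, keeping $S$. Otherwise, as long as $|A|<D$ and some vertex outside $A$ has at least $D/20$ neighbours in $B$, move that vertex to $A$. At most $\alpha D$ vertices are moved. At the end, each vertex of $A$ has at least $D/30$ neighbours in $B$, and each vertex of $B$ has at least $D/10$ neighbours in $S$.

Let $R=V(G)\sm(A\cup B)$. Suppose that $R\neq\emptyset$ and $\min\{|A|,|B|\}<D$. Each vertex of $R$ has at most $(0.1+\alpha)D$ neighbours in $A$. It has fewer than $D/20$ neighbours in $B$ if $|A|<D$, and at most $(0.1+2\alpha)D$ if $|B|<D$. So Lemma~\ref{lem:gain} applies.

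Since $n>2D$, two cases remain. In each we define a union $H$ of cycles of admissible lengths, with vertex classes $H_A$ and $H_B$, where $|H_A|=|A|$.

\medskip\noindent\textbf{Case A:} $|A|=D\le|B|$.\\
Let $H$ consist of cycles of lengths $2d_i$, with its bipartition.

\medskip\noindent\textbf{Case B:} $R=\emptyset$ and $|A|=D-j$, where $1\le j\le\alpha D$.\\
Here $|B|>D+j$, and all degrees in $G[B]$ lie between $j$ and $D/20$. In particular, each vertex of $B$ has at most $D/20$ non-neighbours in $A$.

If $j\ge2$, then $G[B]$ contains $j$ disjoint three-vertex paths. Indeed, suppose that a maximal family has at most $j-1$ such paths. Each uncovered vertex has at most one uncovered neighbour in $B$, so it has at least $j-1$ covered ones. This gives $0.9D(j-1)\le3(j-1)D/20$, which is false. If $j=1$, then either $G[B]$ contains a three-vertex path, or it is $1$-regular.

Suppose that we have $j$ such paths. Choose non-negative integers $p_i\le\lfloor d_i/2\rfloor$ with sum $j$. The $i$th cycle of $H$ has $d_i-p_i$ vertices in $H_A$. Of the gaps between them, $p_i$ are filled by our three-vertex paths, and the others by single vertices of $H_B$. This cycle has length $2d_i$, and $|H_B|=D+j$.

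Suppose instead that $j=1$ and $G[B]$ is $1$-regular. By Setting~\ref{setting}, some $\ell_i$ differs from $4$. Give the $i$th cycle only $d_i-1$ vertices in $H_A$. If $\ell_i=3$, fill its one gap by an edge of $G[B]$. If $\ell_i\ge5$, fill two gaps by disjoint edges of $G[B]$, and the others by single vertices. All other cycles alternate between the classes. Then $|H_B|\in\{D,D+1\}$.

\medskip
It remains to embed $H$, given that the paths inside $H_B$ are already embedded. For each $a\in A\sm S$ in turn, choose two unused neighbours $b,b'\in B$ with at least $D/200$ common neighbours in $S$. Such a pair exists among any twenty vertices of $B$, by inclusion--exclusion.

Choose $B^*\subseteq B$ of size $|H_B|$ that contains all vertices of $B$ used so far, and otherwise as many vertices of $T$ as possible. Then $|B^*\sm T|\le6\alpha D$.

Assign a vertex of $H$ in the appropriate class to each $a\in A\sm S$ and to each unused vertex of $B^*\sm T$. Choose these $O(\alpha D)$ vertices at distance at least six from each other and from the embedded paths. For $a\in A\sm S$, map the two neighbours of its preimage to $b,b'$, and the vertices at distance two into $S$. For a vertex of $B^*\sm T$, map the two neighbours of its preimage into $S$. All this can be done greedily.

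Every exposed vertex now has at most $D/20$ non-neighbours on the other side of $(A,B^*)$. Lemma~\ref{lem:switch}(ii) completes the embedding.
\end{proof}

\subsection{Configuration \conf3}

\begin{lemma}\label{lem:C3}
In Configuration \conf3, the graph $G$ contains a solution.
\end{lemma}

\begin{proof}
Let $A^\circ$ and $B^\circ$ be the near-cliques. Call a vertex a \emph{hub} if it has at least $D/1000$ neighbours in each of them. If there is exactly one such vertex, we count it as a hub only if it has at least $D/100$ neighbours in each.

Add every non-hub outside $A^\circ\cup B^\circ$ to the near-clique in which it has more neighbours. Set aside $f$ hubs, where $f$ is the smaller of two and the number of hubs. Add all other hubs to the first side. Call the resulting sides $A$ and $B$. Each non-hub has at most $0.02D$ non-neighbours on its own side, and at most $0.002D$ if $f=1$. Thus Lemma~\ref{lem:clique} applies to each side, even after adding any of the $f$ hubs.

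Put $\sigma=n-2D\ge1$ and $t_i=2d_1+\cdots+2d_i$. Suppose that $|A|-\sigma\le t_i\le|A|+f$ for some $i$. Then we can distribute the $f$ hubs so that the sides have at least $t_i$ and $2D-t_i$ vertices, and we are done.

Otherwise there is an $i$ with $t_{i-1}<|A|-\sigma$ and $t_i>|A|+f$. We place the earlier cycles in $A$ and the later ones in $B$. This leaves
\[
u=|A|-t_{i-1}\ge\sigma+1\qquad\text{and}\qquad v=|B|-(2D-t_i)\ge\sigma+1
\]
vertices on the two sides, where $u+v+f=2d_i+\sigma$. Lemma~\ref{lem:clique} lets us arrange the remaining vertices of each side as a path between two prescribed non-hubs. The ends must be adjacent if the path has only two vertices. We now choose the ends so that these paths close up to the $i$th cycle.

If $f=2$, choose in each of $A^\circ$ and $B^\circ$ an edge joining a neighbour of the first hub to a neighbour of the second.

If $f=1$, then $2$-connectivity gives an edge $xx'$ with $x\in A$ and $x'\in B$. Use $x$ and $x'$ as ends. The other ends are common neighbours of the hub with $x$ in $A$, and with $x'$ in $B$.

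Finally let $f=0$. If $u,v\ge3$, use the ends of two disjoint edges between $A$ and $B$. Otherwise $\sigma=1$. Since $u+v$ is odd, exactly one of $u,v$ equals two. By symmetry, assume that $|A|\le D$, so each vertex of $A$ has a neighbour in $B$.

If $u=2$, take an edge $xx'$ from $A$ to $B$. The vertex $x'$ has at most $0.02D$ neighbours in $A$, so some $y\in A$ is adjacent to $x$ but not to $x'$. Use $xx'$ and an edge from $y$ to $B$.

If $v=2$ and some $b\in B$ has two neighbours in $A$, use these as the ends in $A$. Together with $b$, the path gives a cycle of length $u+1=2d_i$. If there is no such $b$, then $A$ has a matching into $B$. Two of its edges have adjacent ends in $B$, and we use those two.
\end{proof}

\subsection{Configuration \conf4}
Here the difficulty lies in finding two cycles whose lengths are both close to $D$. The next lemma describes what prevents a part of $G$ from containing a cycle of length at least $D-1$.

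\begin{lemma}\label{lem:tight}
Let $Y,Z\subseteq V(G)$ be disjoint, with $|Z|\le20$. Let $W$ be a non-empty union of components of $G-Y-Z$, with $\delta(G[W])\ge D-20$. Suppose that $G[W\cup Z]$ has no cycle of length at least $D-1$. Then there are disjoint sets $I\subseteq W$ and $J\subseteq W\cup Z$ with the following properties.
\begin{enumerate}[(i)]
\item We have $I\neq\emptyset$, $\delta(G[I])\ge D-21$, and $|I\cup J|\le D-2$. In particular, $I$ is a near-clique.
\item The set $I$ has at most one neighbour in $W\sm I$.
\item We have $|J|\le21$, and each vertex of $J$ has at least $D/1000$ neighbours in $I$.
\item All but at most $0.021D$ vertices of $I$ have at least $D+1-|I\cup J|\ge3$ neighbours in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the interior of an end-block of $G[W]$. By Theorem~\ref{thm:Fan}, this block has at most $D-2$ vertices. Let $Z^+$ consist of $Z$ and the cut-vertex of the block, if there is one. Let $J$ be the set of vertices in $Z^+$ with at least $D/1000$ neighbours in $I$.

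By Lemma~\ref{lem:clique}, the graph $G[I\cup J]$ is Hamiltonian, so $|I\cup J|\le D-2$. All but at most $0.021D$ vertices of $I$ have no neighbour in $Z^+\sm J$. Their neighbours therefore lie in $I\cup J\cup Y$, which gives~(iv).
\end{proof}

\begin{lemma}\label{lem:C4}
In Configuration \conf4, the graph $G$ contains a solution.
\end{lemma}

\begin{proof}
Let $Y_1,Y_2,Y_3$ be the given near-cliques.

Suppose first that $\ell_1\ge1.9D$. By Theorem~\ref{thm:Fan} there is a cycle of length at least $\ell_1$. Take a shortest one, of length $m$ say. If $m\le2.4D$, it misses at least $0.19D$ vertices of some $Y_j$. If $m>2.4D$, then by minimality each of its subpaths with at most $m/6$ vertices is induced. It then contains at most $7(\alpha D+3)$ vertices of $Y_1$. In either case the other cycles, whose total size is at most $0.1D$, fit into the unused part of one near-clique.

From now on let $\ell_1<1.9D$. A \emph{link} consists of two disjoint near-cliques $X_1,X_2$ and two disjoint $X_1$--$X_2$ paths $P,Q$. The near-cliques need not be among the $Y_j$. An end of $P$ or $Q$ lying in $X_i$ is \emph{light} if it has at most $D/10$ neighbours outside $X_i$. The \emph{weight} of the link is the number of vertices of $P\cup Q$ that are not light ends.

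Fix a link of minimum weight $w$, and let $Y=V(P\cup Q)$. A shortcut of either path would reduce the weight. Hence
\begin{equation}\label{eq:short}
\begin{gathered}
\text{$P$ and $Q$ are induced, and on each of them the neighbours}\\
\text{of a vertex outside $Y$ lie among three consecutive vertices.}
\end{gathered}
\end{equation}

A near-clique meeting one $Y_j$ has at most $2\alpha D$ vertices in each of the other two. So some $Y_j$ has at most $4\alpha D$ vertices in $X_1\cup X_2$. For this $j$, the set
\[
X_3=Y_j\sm(X_1\cup X_2\cup Y)
\]
has at least $(1-8\alpha)D$ vertices, by~\eqref{eq:short}.

Suppose that $\ell_2\le0.9D$. Then some of the sizes $2d_2,\ldots,2d_k$ have total between $0.09D$ and $0.91D$. Place these cycles in $X_3$, and the others in the link by Lemma~\ref{lem:two}.

We may thus assume that $0.9D<\ell_2\le D-1$. Suppose for a contradiction that there is no solution. The cycles other than the second have total size less than $1.1D$. By Lemma~\ref{lem:two}, it follows that
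\begin{equation}\label{eq:none}
\begin{gathered}
\text{$G-Y$ has no cycle of length at least $\ell_2$}\\
\text{with at most $D/5$ vertices in $X_1\cup X_2$.}
\end{gathered}
\end{equation}

If $G-Y$ had three disjoint paths from $X_3$ to $X_1\cup X_2$, then two of them would end in the same set $X_i$. Using all of $X_3$ and $D/10$ vertices of $X_i$, we would get a cycle of length more than $D$, contrary to~\eqref{eq:none}. By Menger's theorem, a set $Z$ of at most two vertices therefore separates $X_3$ from $X_1\cup X_2$ in $G-Y$.

Let $W$ be the union of the components of $G-Y-Z$ that meet $X_3$. It avoids $X_1\cup X_2$, and $\delta(G[W])\ge D-8$ by~\eqref{eq:short}. By~\eqref{eq:none}, Lemma~\ref{lem:tight} applies and gives sets $I$ and $J$.

Each vertex of $I$ has at most nine neighbours outside $I$. So all ends in $I$ are light, in any link that uses $I$ as one of its near-cliques.

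Let $I^*$ be the set of vertices of $I$ that satisfy Lemma~\ref{lem:tight}(iv) and are adjacent to no light end of $P$ or $Q$. Then $|I^*|\ge D/2$. Each vertex of $I^*$ has at least three neighbours in $Y$, none of them light. Hence
\begin{equation}\label{eq:w}
w\ge3 .
\end{equation}

\begin{claim}\label{cl:one}
At most one vertex of $I^*$ has neighbours on both $P$ and $Q$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:one}]
Let $y$ be such a vertex, and direct both paths from $X_1$ to $X_2$. Let $p_1(y)$ count the non-light vertices of $P$ up to and including the first neighbour of $y$. Let $p_2(y)$ count those from the last neighbour of $y$ onwards. Define $q_1(y)$ and $q_2(y)$ in the same way for $Q$. Since $y$ has at least two neighbours on one of the paths,
\[
p_1(y)+p_2(y)+q_1(y)+q_2(y)\le w+1 .
\]
Suppose that $y'$ is a second such vertex. For $i=1,2$, there are links between $X_i$ and $I$ of weights $p_i(y)+q_i(y')$ and $p_i(y')+q_i(y)$. Summing these four weights gives $4w\le2(w+1)$, contrary to~\eqref{eq:w}.
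\end{proof}

By Claim~\ref{cl:one} and~\eqref{eq:short}, all but at most one of the vertices of $I^*$ have exactly three neighbours in $Y$. Lemma~\ref{lem:tight}(i) and~(iv) now give $|I\cup J|=D-2$. As $G[I\cup J]$ is Hamiltonian,~\eqref{eq:none} forces $\ell_2=D-1$. It follows that $k=2$ and $\ell_1\le D+1$.

Any two vertices of $I$ are at distance at most two in $G[I]$. By the minimality of $w$, the neighbours of $I$ on each of $P$ and $Q$ therefore lie among five consecutive vertices. Thus $I$ has at most $13$ neighbours outside itself: ten in $Y$, two in $Z$, and one in $W$.

It also follows that some triple $F\subseteq Y$ has at least $D/50$ common neighbours in $I$. By Lemma~\ref{lem:clique}, the set
\[
Y'=I\cup J\cup F
\]
spans a cycle of length $D+1\ge\ell_1$. So $G-Y'$ has no cycle of length at least $D-1$.

Let $Z'$ be the set of neighbours of $I$ outside $Y'$, and let $W'=V(G)\sm(Y'\cup Z')$. Then $W'\neq\emptyset$, and no edge joins $W'$ to $I$. Hence $\delta(G[W'])\ge D-13$. Apply Lemma~\ref{lem:tight} to $Y'$, $Z'$ and $W'$. We obtain a near-clique $I'$ whose vertices have at most $14$ neighbours outside it, and two of whose vertices each have at least three neighbours in $Y'\sm I=J\cup F$.

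Every vertex of $J\cup F$ has at least $D/1000$ neighbours in $I$. So there are two disjoint $I$--$I'$ paths, each with one inner vertex and two light ends. This is a link of weight two, which contradicts~\eqref{eq:w}.
\end{proof}

Lemmas~\ref{lem:two}, \ref{lem:C2}, \ref{lem:C3} and~\ref{lem:C4} together prove Lemma~\ref{lem:embed}. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Corollary~\ref{cor:Wang}}\label{sec:cor}

Let $G$ satisfy the hypotheses of the corollary. If $G$ is $2$-connected, apply Theorem~\ref{thm:main}. Otherwise let $B_1,B_2$ be the vertex sets of two end-blocks, with interiors $I_1,I_2$. Each $B_j$ has at least $D+1$ vertices, so $n\ge2D+1$.

Since $\delta(G[I_j])\ge D-1$, Fact~\ref{fact:Sti} gives $\lfloor k/2\rfloor$ disjoint cycles of length at least $\ell$ in each $I_j$. This settles the case of even $k$.

Let $k$ be odd, and put $h=(k+1)\ell/2$. We may assume that $n\ge2h-1$, since smaller orders are excluded in the statement. If $G-B_1-B_2$ is non-empty, it has minimum degree at least $D-2\ge\ell-1$ and supplies one more cycle. So we may assume that $B_1\cup B_2=V(G)$ and $|B_1|\ge h$. It suffices to find $(k+1)/2$ cycles in $B_1$.

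\medskip\noindent\textbf{Case A:} $|I_1|\ge h$.\\
If $G[I_1]$ is $2$-connected, apply Theorem~\ref{thm:main} to it. Its minimum degree exceeds $\frac{k+1}2\lceil\ell/2\rceil$, so neither exception occurs. Otherwise $G[I_1]$ has two end-blocks, whose interiors have minimum degree at least $D-2$. By Fact~\ref{fact:Sti}, each holds $(k-1)/2$ cycles. This is enough, since $k-1\ge(k+1)/2$.

\medskip\noindent\textbf{Case B:} $|I_1|<h$.\\
Then $|B_1|=h$, and $B_1$ contains a cut-vertex $x$. Since $h\ge D+1$, we have $\ell\ne3$, and so $\ell\ge5$.

Let $u,v$ be two neighbours of $x$ in $I_1$. Greedily build a path on $\ell-3$ vertices in $I_1\sm\{v\}$ starting at $u$. Its last vertex and $v$ have at least $2D-h\ge\ell$ common neighbours in $B_1$. We thus obtain a cycle of length exactly $\ell$ through $x$.

The rest of $B_1$ has $(k-1)\ell/2$ vertices and minimum degree at least
\[
D-\ell\ge(k-2)\lceil\ell/2\rceil\ge\frac{k-1}2\lceil\ell/2\rceil .
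\]
Theorem~\ref{thm:Abb} gives the remaining $(k-1)/2$ cycles.\qed

\end{document}
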